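# Determination of the genus of large blow-ups and complete multipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blow-up of a graph is obtained by replacing each vertex with an independent set. The orientable genus of every blow-up of a fixed graph with large classes of comparable size is determined up to an additive constant: it is given by Euler's formula and an integer program of fixed dimension. The same holds for the $m$-genus, where all faces must have length at least $m$. Under a connectivity condition the result is exact. In particular, a complete quadripartite graph with large comparable parts has the same genus as its largest complete bipartite subgraph.

**Keywords:** graph embedding, genus of graph, complete multipartite graph

## 1. Introduction

Ringel and Youngs [15] found the genus of the complete graph, and Ringel [14] found that of the complete bipartite graph. For other complete multipartite graphs, progress has come one family at a time. The orientable results include $K_{st,t,t}$ (White [19]), $K_{t,t,t,t}$ (Garman; Jungerman [9]), $K_{a,t,t,t}$ with $a\ge 2t$ (Ellingham and Schroeder [5]), and certain joins with a large independent set [6]. The nonorientable tripartite case is settled in [7]. The closest general result is that of Jing and Mohar [8], who use fractional triangle packings to find the genus of a dense $n$-vertex graph with error $o(n^2)$. For blow-ups we reduce the error to $O(1)$, and often to zero.

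Following Lawrencenko, Chen and Yang [11] (see also [13]), let the *$m$-genus* $\gamma_m(G)$, $m\ge3$, be the least genus of an orientable 2-cell embedding of $G$ in which all faces have length at least $m$. For our graphs, $\gamma_3$ is the ordinary genus $\gamma$.

Fix a connected simple graph $H$ on $\{1,\dots,r\}$, $r\ge2$. A *blow-up* $G$ of $H$ has independent classes $V_i$ of sizes $n_i$, and contains all edges between $V_i$ and $V_j$ when $ij\in E(H)$, and no others. Write $n$ and $e$ for its numbers of vertices and edges. Call $G$ *$\varepsilon$-balanced* if $n_i\ge\varepsilon n$ for all $i$.

A *type* is a closed walk $W=(i_1,\dots,i_\ell)$ in $H$ with $m\le\ell\le2mr^2$; subscripts are taken modulo $\ell$. The pair $(W,k)$ is a *slot* of class $i_k$ and *kind* $(i_{k-1},i_{k+1})$. A *census* $x$ gives each type a multiplicity $x_W\in\mathbb Z_{\ge0}$ so that, for adjacent $i,j$, the walks step from $i$ to $j$ exactly $n_in_j$ times in total. Put $|x|=\sum x_W$.

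A *plan* is a census together with a distribution of the $x_W$ copies of each slot $(W,k)$ among the vertices of $V_{i_k}$. The kinds of the slots given to $v\in V_i$ form a multidigraph on $N_H(i)$, and we require:

**(P1)** each node $j$ has indegree and outdegree $n_j$;

**(P2)** the multidigraph is connected.

Let $\Phi_m(G)$ be the maximum of $|x|$ over all plans. This is the value of an integer program of fixed dimension (Lemma 2). Our main result is the following.

**Theorem 1.** *Given $H,m,\varepsilon$, there is a constant $C$ such that every sufficiently large $\varepsilon$-balanced blow-up $G$ of $H$ satisfies*
$$0\le\gamma_m(G)-\frac{2-n+e-\Phi_m(G)}2\le C .$$

For the exact version, let $B_i$ be the bipartite multigraph with nodes $j',j''$ for $j\in N_H(i)$ and one edge $j'k''$ for each slot of class $i$ and kind $(j,k)$. Call a type $W$ and its slots *heavy* if $x_W\ge\varepsilon n^2$.

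**Theorem 2.** *Let $H$ be nonbipartite, let $G$ be a sufficiently large $\varepsilon$-balanced blow-up, and let $x$ be a census. Suppose that for each class $i$:*

*(a) the kinds of the heavy slots form a connected digraph on $N_H(i)$;*

*(b) either the heavy slots form a connected spanning subgraph of $B_i$, or each kind occurring in class $i$ occurs at least $\varepsilon n$ times.*

*Then $\gamma_m(G)\le\lceil(2-n+e-|x|)/2\rceil$, with equality if $|x|$ is maximum among all censuses.*

**Theorem 3.** *Let $a\ge b\ge c\ge d\ge\varepsilon b$, with $b$ sufficiently large in terms of $\varepsilon$. Then*
$$\gamma(K_{a,b,c,d})=\begin{cases}\lceil (a-2)(b+c+d-2)/4\rceil,&a\ge b+c,\\ \lceil (a+d-2)(b+c-2)/4\rceil,&a<b+c.\end{cases}$$

**Theorem 4.** *Let $r\ge5$. Suppose the triples $T\subseteq\{1,\dots,r\}$ have real weights $y_T\ge\varepsilon n^2$ with $\sum_{T\ni i,j}y_T=n_in_j$ for all $i\ne j$. If $n$ is sufficiently large in terms of $r,\varepsilon$, then*
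$$\gamma(K_{n_1,\dots,n_r})=\lceil(e-3n+6)/6\rceil .$$

For $r=5$ the equations are solved by $y_T=e/3-n_T(n-n_T)/2$, where $n_T=\sum_{i\in T}n_i$. Thus Theorem 4 applies to large balanced graphs in which every cut has at most $(2/3-\varepsilon)e$ edges. An example in Section 4 shows that the margin cannot be dropped. Our thresholds are not explicit, and we make no claim about small graphs.

We study plans in Section 2, turn them into embeddings in Section 3, and prove the theorems in Section 4. The use of nearly perfect packings to build embeddings goes back to [1, 17]. Our switches resemble the trades used on triangulations in [2], and setting them aside in advance follows the absorbing method [16].

## 2. Face plans

**Lemma 1.** *An embedding of $G$ with all faces of length at least $m$ has at most $\Phi_m(G)$ faces. Plans exist whenever all $n_i\ge m$.*

*Proof.* Project the facial walks to $H$, and give each corner to the vertex at which it occurs. Then (P1) holds, and (P2) holds because each rotation is a single cycle. A projected walk longer than $2mr^2$ uses some arc more than $2m$ times. Splitting it at that arc gives two closed walks of length at least $m$ and changes no kind. Repeating this yields a plan.

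For existence, start with any embedding and splice together projected walks that share an arc, until no two do. All walks now have length at least $m$, and we split them as before. ∎

We use the following form of König's theorem: a bipartite multigraph whose degrees are divisible by $t$ is an edge-disjoint union of $t$ spanning subgraphs with identical degrees. To see this, split each node into nodes of degree $t$ and take a proper $t$-edge-coloring.

**Lemma 2.** *For fixed $H,m$, the number $\Phi_m(G)$ is the value of an integer linear program with boundedly many variables and constraints. Hence, by Lenstra's theorem [12], it is computable in time polynomial in $\log n$.*

*Proof.* A multidigraph satisfying (P1) is a union of directed cycles. It satisfies (P2) exactly when it contains a *skeleton*, meaning a connected spanning Eulerian submultidigraph with at most $r^2$ arcs.

Besides the $x_W$, introduce for each class $i$ and skeleton $T$ the number $t$ of vertices assigned to $T$ and the total number of copies of each slot given to them. Require that these slots have indegree and outdegree $tn_j$ at $j$, and that their kinds contain $t$ copies of $T$. Also require that the variables sum to the $n_i$ and $x_W$. These linear conditions are necessary. They are sufficient because we may give each vertex its skeleton and divide the remainder by König's theorem. ∎

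Write $c_s(v)$ for the number of copies of slot $s$ at $v$. A plan is *even* if $c_{W,k}(v)=x_W/n_{i_k}+O(1)$ for all slots and all vertices of the relevant class.

**Lemma 3.** *Every plan can be made even without changing its census.*

*Proof.* Minimize $\sum c_s(v)^2$. For $u,v\in V_i$, the vector $c(u)-c(v)$ sums to zero at each node of $B_i$. It is therefore a sum, without cancellation, of cycles with alternating entries $\pm1$. If one such cycle $z$ occurs twice, replace $c(u),c(v)$ by $c(u)-z,c(v)+z$. This preserves (P1). No positive entry becomes zero, so it preserves (P2). It also lowers the sum of squares, a contradiction. As $B_i$ has boundedly many cycles, $c(u)-c(v)$ is bounded. ∎

Until Section 4 we consider a sequence of $\varepsilon$-balanced blow-ups with $n\to\infty$, each carrying an even plan. Here any fixed upper bound on the lengths of types is allowed. Passing to a subsequence, assume that the $n_i/n$ converge, that $x_W/n^2\to\xi_W$, and that each $x_W$ is bounded or tends to infinity. Call $W$ *dense* if $\xi_W>0$ and *rare* if $x_W$ is bounded. To *lay* $W$ is to choose $x_W$ closed walks of type $W$ in $G$ whose corners occur at the vertices prescribed by the plan.

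**Lemma 4.** *If the rare types can be laid with no edge used twice, then so can all nondense types.*

*Proof.* Treat the remaining nondense types in increasing order of $x_W$. Lay $W$ so as to minimize the number of pairs of steps using the same edge. Each vertex occurs at most $\Delta=O(1+x_W/n)$ times in the walks laid so far, and $\Delta^2=o(x_W)$.

Suppose a step $f$ of a walk $F$ of type $W$ uses the same edge as another step $f'$. Choose an end of $f$, at position $k$, such that $f'$ is not the other step of $F$ at that position. All but $O(\Delta^2)$ walks of type $W$ have no vertex equal to, or joined by a laid edge to, a vertex of $F$. Exchange the $k$th vertex of $F$ with that of such a walk. This removes the coincidence of $f$ and $f'$ and creates no new coincident pair, a contradiction. ∎

Put $a_{ij}=\lim n_in_j/n^2$. For adjacent $i,j$, the census equations give
$$\sum_{(W,k):\,(i_k,i_{k+1})=(i,j)}\xi_W=a_{ij}>0. \tag{1}$$
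Let $D_i$ be the digraph on $N_H(i)$ formed by the kinds of dense slots. By (1), it carries a positive circulation passing through every node. Thus its components are strongly connected, and each node lies on a closed walk.

A *sector* is a pair $(i,K)$ with $K$ a component of $D_i$. Sectors $(i,K)$ and $(i',K')$ are *linked* if, for some $j\in K\cap K'$, the nodes $i,i'$ lie in one component of $D_j$. Let $\kappa\le r^2$ be the number of classes of the equivalence relation generated by linking. If every $D_i$ is connected and $H$ is nonbipartite, then $\kappa=1$, since any two vertices of $H$ are joined by a walk of even length.

## 3. Embeddings with prescribed faces

Regard each edge as two opposite arcs. A *system* is a family of closed walks, called *faces*, using each arc at most once. The *link* of $v$ is the digraph on its neighbors with an arc $u\to w$ for each corner $u,v,w$ of a face. It is a disjoint union of directed paths and cycles. If all arcs are used and every link is a single cycle, then the links form a rotation scheme with precisely these faces.

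The auxiliary graphs below come with a homomorphism to $H$, and all their faces have dense types.

Consider two maximal paths in the link of $x\in V_i$. Suppose the last node $u$ of one and the first node $u'$ of the other have classes in one component of $D_i$. Choose a walk in $D_i$ between these classes, of bounded length at least two. Realize it by consecutive faces at $x$, with all vertices other than $u,x,u'$ new. We call this a *connector*. It concatenates the two paths and uses only two old arcs, $ux$ and $xu'$. At $u$ and $u'$ it extends a link path by a new node. It creates no link cycle.

**Lemma 5.** *Suppose $i,i'$ lie in one component of $D_j$. There is a system of bounded size, called a switch, with distinct nonadjacent vertices $x,y$ of classes $i,i'$, having the following properties. It has no link cycle. It has exactly two corners at each of $x,y$, and these form disjoint link paths meeting class $j$. It can be replaced by a system on the same arcs, with the same face types and no link cycle, in which the two paths at $x$ exchange last nodes, as do those at $y$, while all other maximal link paths keep their pairs of ends.*

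*Proof.* Take a walk from $i$ to $i'$ in $D_j$ on which each visited node occurs at least 20 times. Represent it by a path $Z$ from $x$ to $y$ on distinct vertices of the corresponding classes.

There is a class-preserving rearrangement $Z'$ of the inner vertices such that $Z,Z'$ share no undirected edge. This follows by the exchange argument of Sauer and Spencer [18]. If an edge is shared, take an inner end $z$ of it. At most 17 vertices are within distance two of $z$ in $Z\cup Z'$. Exchanging $z$ in $Z'$ with a more distant inner vertex of its class reduces the number of shared edges.

Add vertices $v,v'$ of class $j$. For each step $z,z'$ of $Z$, add a dense face with corner $z,v,z'$, its other vertices being new. Do the same for $Z'$ and $v'$. The links of $v,v'$ are $Z,Z'$. The link of an inner vertex consists of two disjoint paths of length two, with middle nodes $v$ and $v'$. The link of $x$ consists of two disjoint arcs ending at $v,v'$, and that of $y$ consists of two disjoint arcs starting there.

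Now interchange $v$ and $v'$ in all faces. The set of used arcs is unchanged, and the pairing of ends changes only at $x$ and $y$. ∎

A *crossing* at $x$ is a pair of disjoint paths in its link. To *reverse* it is to exchange their last nodes. If the two paths lie on different link cycles, reversal unites those cycles. If they lie on the same cycle, it splits that cycle into two, each containing one of the last nodes. Consequently, when crossings connect a family of link cycles, reversing those of a spanning tree unites the family.

**Lemma 6.** *Take vertices $x_1,\dots,x_s$, with repetitions allowed, and assign to each a sector of its class, all these sectors being equivalent. Using $O(s)$ switches and connectors, one can create a crossing at each $x_t$, with ends in its assigned sector, so that any even set of these crossings can be reversed with no other change to the pairing of path ends. No link cycle is created.*

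*Proof.* Insert boundedly many new vertices after each term, so that consecutive terms are distinct and have linked sectors. Put a switch between each two consecutive terms. At a term with two switches, use two connectors to join the two paths of one to the two paths of the other. The resulting crossing is reversed exactly when one of its switches is replaced and the other is not. Given an even set of terms, replace each switch that is preceded by an odd number of them. ∎

We need two known results. The first is Keevash's theorem [10, Theorem 1.7], applied to an $\ell$-cycle with enough isolated vertices added to accommodate the ratio of part sizes.

**Theorem A.** *For $\ell\ge3$ and $d>0$ there are $c>0$ and $h$ such that the following holds for large $n$. Let $U_1,\dots,U_\ell$ be disjoint sets with $dn\le|U_k|\le n$. Consider a graph whose edges join cyclically consecutive sets, with density $d_k\ge d$ between $U_k$ and $U_{k+1}$. Suppose that each vertex of $U_k$ has equal degrees to $U_{k-1}$ and $U_{k+1}$. Suppose also that any $s$ vertices of $U_{k-1}$ and $t$ vertices of $U_{k+1}$, with $s+t\le h$, have $(1\pm c)d_{k-1}^sd_k^t|U_k|$ common neighbors in $U_k$. Then the graph decomposes into $\ell$-cycles with one vertex in each set.*

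**Theorem B** (Ehard, Glock and Joos [4])**.** *Let $0<\delta<1$, $q\ge2$, $\theta=\delta/(50q^2)$, and let $\Delta$ be large. Let a $q$-uniform hypergraph have edge set $E$, degrees at most $\Delta$, and codegrees at most $\Delta^{1-\delta}$. Let $\Omega$ be a family of nonnegative weight functions on $E$ with $\omega(E)\ge\Delta^{1+\delta}\max\omega$ for each $\omega\in\Omega$. If $|E|,|\Omega|\le\exp(\Delta^{\theta^2})$, then some matching $M$ has $\omega(M)=(1\pm\Delta^{-\theta})\omega(E)/\Delta$ for all $\omega\in\Omega$.*

The next lemma supplies the exact degrees required by Theorem A.

**Lemma 7.** *Given $q$ and $\delta,c>0$, there is $\eta>0$ such that the following holds for large $n$. Let a bipartite graph with sides of size at most $n$ be edge-colored with $q$ colors. Give each vertex a list of allowed colors that includes the colors of its edges. Suppose that:*

*(i) any three colors are simultaneously allowed at $\delta n$ or more vertices of each side;*

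*(ii) if $\alpha,\beta$ are both allowed at distinct vertices $u,u'$ of one side, then at least $\delta n$ vertices $w$ have $uw$ colored $\alpha$ and $u'w$ colored $\beta$.*

*Prescribe integer degrees in each color, within $\eta n$ of the present ones and zero for disallowed colors. Suppose they sum to the degree at each vertex and have equal totals on the two sides for each color. Then they can be attained by recoloring at most $cn$ edges at each vertex.*

*Proof.* First correct the total number of edges of each color. For any $\alpha,\beta$, at least $\delta^2n^2$ edges of color $\alpha$ have $\beta$ allowed at both ends. Thus the $O(\eta n^2)$ necessary changes can be made greedily, with $O(\eta n)$ at each vertex.

Next correct one side. Suppose $u$ has too many edges of color $\alpha$ and too few of color $\beta$. Some $u'$ on that side has too few of color $\alpha$, and hence too many of some color $\beta'$. Choose a third vertex $u''$ on that side allowing all three colors. By (ii), exchange the colors $\alpha,\beta$ on a path $uwu''$, and exchange the colors $\alpha,\beta'$ on a path $u''w'u'$. Degrees on the other side do not change. The sum of absolute errors falls by two at each of $u,u'$ and rises by at most two at $u''$.

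There are therefore $O(\eta n^2)$ moves. Choose $u'',w,w'$ among vertices chosen for these roles fewer than $\sqrt\eta\,n$ times; this excludes $O(\sqrt\eta\,n)$ vertices. Each vertex then takes part in $O(\sqrt\eta\,n)$ moves, so (ii) keeps supplying choices. Treat the other side in the same way. ∎

**Lemma 8.** *Suppose the rare types can be laid with no edge used twice. Then, for large $n$, $G$ has an orientable embedding with at least $|x|-\kappa$ faces, all of length at least $m$.*

*Proof.* Lay all nondense types by Lemma 4. They use $o(n)$ edges at each vertex. Choose constants successively: $\rho>0$ small in terms of the limiting data, $\sigma>0$ small in terms of $\rho$, then $N$ large, and then $Q$ large. Unless indicated otherwise, implied constants are independent of $\sigma,N,Q$.

*Step 1. Tiles.* For each ordered pair $(i,j)$ of adjacent classes we build a finite system called a *tile*. Start with $K_{N,N}$ on sides of classes $i,j$, and call its vertices *principal*. Declare its arcs from class $i$ to class $j$ *reserved*; no face of the tile will use them. Put the reverse of each reserved arc in a dense face whose other vertices are new.

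A principal vertex $x$ now has $N$ corners $P_1,\dots,P_N$, called *guards*. They lie in one sector. Each has one end on a reserved edge and one free end. Apply Lemma 6 at $x$ alone to create crossings $(R_t,R_t')$, $0\le t\le N$, in this sector. Using connectors, attach $R_t$ on the free side of $P_t$ for $1\le t\le N$, attach $R_t'$ on the free side of $P_{t+1}$ for $1\le t<N$, and attach $R_N'$ before $R_0$. Call the last nodes of $R_0,R_0'$ *spare*. They remain ends of maximal link paths.

Do this at every principal vertex. The tile has $O(N^2)$ faces, $N^2$ reserved arcs, $4N$ spare nodes, and no link cycle.

*Step 2. A finite model.* Take $\lfloor\rho a_{ij}Q/N^2\rfloor$ disjoint tiles for each $(i,j)$. They contain $O(\rho Q)$ faces. As $\rho$ is small, we can add disjoint single faces so that each dense type $W$ occurs $\lfloor(1-\rho)\xi_WQ\rfloor$ times in all. Call the tiles and single faces *pieces*. By (1), the number of used or reserved arcs from class $i$ to class $j$ is $a_{ij}Q+O_N(1)$.

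A *border* is a used arc whose reverse is neither used nor reserved. Since $a_{ij}=a_{ji}$, the numbers of borders in the two directions differ by $O_N(1)$. Glue borders in opposite pairs, leaving unglued those at spare nodes and $O(Q/N)$ others. A link path reaching a glued edge continues into the neighboring piece, so link cycles may appear.

To remove them, consider the multigraph whose nodes are pieces and whose edges are glued pairs. It has a finite cover of girth greater than $N$, since free groups are residually finite. Pass to such a cover, with the same number of sheets over every component, and multiply $Q$ by that number. A link cycle gives a closed nonbacktracking walk, so it crosses more than $N$ glued edges. Each glued edge lies on at most two link cycles, one at each end. Unglue one pair on each cycle; this affects $O(Q/N)$ pairs.

The resulting model has no link cycle. Call its edges *labels*, counting a glued pair as one label. There are $(a_{ij}+O(1/N))Q$ labels between classes $i,j$. Only $O(Q/N)$ arcs are neither used nor reserved. The labels within any one piece are distinct.

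*Step 3. Packing.* Consider the edges of $G$ not used by nondense faces. Label each such edge between $V_i$ and $V_j$ independently, giving it each label between these classes with probability $(1-\sigma)/(a_{ij}Q)$. With the remaining probability, $\sigma+O(1/N)$, call it *blank*. By Chernoff's inequality, we may assume that common neighborhoods of boundedly many vertices, with prescribed labels or blanks, all have asymptotically their expected sizes.

For a piece with $f$ vertices, form the hypergraph whose edges are the edge sets of its label-preserving and class-preserving copies in $G$. Every label occurs $(1-\sigma+o(1))n^2/Q$ times. Counting copies one vertex at a time therefore shows that all degrees are $(1+o(1))\Delta$, for some $\Delta$ of order $n^{f-2}$. The codegrees have order at most $n^{f-3}$; here the constants depend on the model.

Apply Theorem B with $\delta=1/(2f)$. For each vertex and each label that can occur at it, use the weight recording whether a copy contains an edge with that label at that vertex. We obtain edge-disjoint copies covering all but $o(n)$ of the relevant edges at every vertex. Do this separately for each piece.

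Together the copies form a system, since pieces sharing a label use opposite arcs. A link cycle would project to one in the model, so there is none. Each $v\in V_{i_k}$ has used
$$(1-\rho)\xi_Wn^2/n_{i_k}+O(\sigma n)$$
copies of the dense slot $(W,k)$. Call the reserved arcs of the packed tiles *available*.

*Step 4. Global crossings.* The *terminals* in the link of $v$ are its spare nodes and the two ends of each of its nondense corners. They are ends of maximal link paths, and there are $O(n/N)$ of them.

For each $v$ and each sector of its class, list the terminals in that sector. For every two consecutive terminals, create a crossing and attach its two paths to these terminals by connectors. If a path has already been extended beyond a terminal, attach at its current end, which lies in the same sector. Create these *global* crossings by $\kappa$ applications of Lemma 6, one for each equivalence class of sectors.

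We embed the switches and connectors greedily, taking all new edges to be unused blank edges. There are $O(n^2/N)$ operations of bounded size, and every new edge has a freely chosen end. Avoid vertices already chosen $n/\sqrt N$ times. This excludes $O(n/\sqrt N)$ vertices.

Initially, each vertex is incident with $O(n/N)$ edges corresponding to terminals. Each free choice of a vertex involves it in only boundedly many further operations. Hence $O(n/\sqrt N)$ edges are used at each vertex. Every required common blank neighborhood has size at least $\sigma^{O(1)}n$, so the process succeeds. There is still no link cycle.

*Step 5. Completion.* At each vertex, $O(\sigma n)$ arcs are neither used nor available. Cover each of them by a dense face whose other arcs are available. A suitable type exists by (1). Arcs with reserved labels have density $\rho+O(\sigma)$ in each direction, and all but $o(n)$ of them at each vertex are available. We may therefore proceed greedily, avoiding vertices already chosen $\sqrt\sigma\,n$ times.

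Only available arcs remain. Let $c'_s(v)$ be the number of copies of slot $s$ that $v$ has not yet used. For dense slots,
$$c'_{W,k}(v)=\rho\xi_Wn^2/n_{i_k}+O(\sqrt\sigma\,n).$$
The sum $x'_W=\sum_vc'_{W,k}(v)$ is independent of $k$. By (P1), these numbers also account exactly for the remaining indegree and outdegree of each vertex with respect to each class.

Color each arc from $V_i$ to $V_j$ having a reserved label by a random slot $(W,k)$ with $(i_k,i_{k+1})=(i,j)$, chosen with probability $\xi_W/a_{ij}$. Apply Lemma 7 to the remaining arcs, with all colors allowed. Then color $(W,k)$ has outdegree $c'_{W,k}(u)$ at each $u\in V_i$ and indegree $c'_{W,k+1}(v)$ at each $v\in V_j$.

If $W$ is a triangle, its three classes are distinct. The degree condition of Theorem A holds exactly. The common-neighborhood condition follows from Chernoff's inequality, because the proportion of arcs deleted or recolored at any vertex tends to zero with $\sigma$. Thus the arcs assigned to $W$ decompose into faces of type $W$.

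If $W$ has length $\ell\ge4$, positions $k-1$ and $k+1$ may have the same class, and we must separate them. For every vertex $v$ and position $k$, choose an independent uniformly random 3-subset $T_v^k$ of $\{1,\dots,6\}$. For $\alpha\in\{1,\dots,6\}^\ell$ put
$$U_k(\alpha)=\{v\in V_{i_k}:\ \alpha_{k+1}\in T_v^{k+1},\ \alpha_{k-1}\notin T_v^{k-1}\}.$$
The sets $U_{k-1}(\alpha)$ and $U_{k+1}(\alpha)$ are disjoint. For fixed $k$, each set has size $(1/4+o(1))n_{i_k}$, and any three meet in a positive proportion of $V_{i_k}$.

Give an arc $uv$ of color $(W,k)$ a uniformly random subcolor $\alpha$ with $u\in U_k(\alpha)$ and $v\in U_{k+1}(\alpha)$. These conditions involve four distinct coordinates, so every arc has exactly $6^\ell/16$ choices. Hence each subcolor again has the common-neighborhood property, with an error that tends to zero with $\sigma$.

Write $x'_W=\sum_\alpha y_\alpha$ with the integers $y_\alpha$ as equal as possible. Divide each $c'_{W,k}(v)$ almost equally among those $\alpha$ with $v\in U_k(\alpha)$. The total for $\alpha$ is $y_\alpha+O(\sqrt\sigma\,n^2)$. Make it exactly $y_\alpha$ by transferring units between pairs of subcolors, spreading each transfer evenly over the vertices allowing both. Lemma 7 attains these numbers as degrees on both sides of each position. Theorem A, applied to disjoint copies of the sets $U_k(\alpha)$, now decomposes every subcolor into faces of type $W$. Its density and size parameters are bounded below independently of $\sigma$, so $\sigma$ can be chosen small enough.

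We now have a system of $|x|$ faces using all arcs. Each link cycle contains a corner added in this step. Such a corner uses an available arc, so it is immediately preceded or followed by a guard. Thus **every link cycle contains a guard**.

*Step 6. Uniting the links.* Fix $v$ and treat in turn the packed tiles in which it is principal. The crossings numbered $1,\dots,N$ connect all link cycles containing $P_1,\dots,P_N$ or $R_0$. Choose a spanning tree of them. If it has odd size, add crossing $0$. Reverse the resulting even set by Lemma 6. Each affected link cycle now contains a spare node, even if crossing $0$ causes a split. After all these tiles have been treated, every link cycle at $v$ contains a spare node.

The global crossings now connect all link cycles at $v$. Within a sector they connect all terminals. The two ends of a nondense corner lie on one cycle, and by (P2) these corners connect the sectors. Choose a spanning tree of global crossings at each vertex. In each of the $\kappa$ applications of Lemma 6, discard at most one chosen crossing to leave an even set, and reverse the rest. The total number of link cycles is now at most $n+\kappa$.

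If a link still has several cycles, it has two corners lying on different cycles and on different faces. Otherwise all its corners would lie on one face, whereas faces have bounded length. Exchanging the outgoing arcs of these corners unites two link cycles and two faces. At most $\kappa$ such exchanges give the required rotation scheme. ∎

## 4. Proof of Theorems 1–4

*Proof of Theorem 1.* The lower bound follows from Lemma 1 and Euler's formula. Suppose that the upper bound fails by an unbounded amount along a sequence with $n\to\infty$. Take optimal plans, make them even, and pass to a subsequence as in Section 2.

Group the rare slots arbitrarily into closed walks $(v_1,\dots,v_\ell)$ of their types. For each step $v_kv_{k+1}$, choose by (1) a dense type containing the corresponding arc of $H$. Take a cycle $(y_1,\dots,y_t)$ of that type on new vertices, with $y_1,y_2$ in the classes of $v_k,v_{k+1}$. Replace the step by
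$$v_k,y_2,y_3,\dots,y_t,y_1,v_{k+1},$$
and deduct the slots of this cycle from the dense part of the plan. The kinds at every vertex are unchanged, so we still have an even plan. It has lost $O(1)$ faces, and its rare types are laid with no edge used twice. Lemma 8 gives an embedding with $\Phi_m(G)-O(1)$ faces, a contradiction. ∎

*Proof of Theorem 2.* Give every vertex one copy of each heavy slot of its class, and distribute the remaining slots by König's theorem. By (a), this is a plan. Make it even, and consider a sequence of counterexamples as in Section 2. Heavy types are dense, so $\kappa=1$.

Suppose a vertex $v\in V_i$ carries at least two copies of rare slots, one of them being $s$. We move $s$ to a vertex $u\in V_i$ carrying none. Under the first alternative of (b), $s$ lies on a cycle of $B_i$ whose other edges are heavy. Transfer the slots of this cycle alternately from $v$ to $u$ and from $u$ to $v$. Under the second alternative, evenness shows that linearly many vertices carry a nonrare slot of the same kind as $s$. Choose $u$ among them and exchange the two slots. In either case (P1), (P2) and evenness are preserved.

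After boundedly many moves, the rare types can be laid as vertex-disjoint cycles. Lemma 8 gives at least $|x|-1$ faces. As the genus is an integer, this is the stated bound. Lemma 1 gives equality when $|x|$ is maximum. ∎

*Proof of Theorem 3.* Denote the parts by $A,B,C,D$. Put $(p,q)=(a,b+c+d)$ in the first case of the theorem and $(p,q)=(a+d,b+c)$ in the second. The subgraph $K_{p,q}$ gives the lower bound [14].

We may assume $a\le b+c+3$. Indeed, $K_{6,q}$ has genus $q-2$. In the first case, its diamond sum [3] with the graph, which removes one vertex of degree $q$ from each and identifies their neighborhoods, increases $a$ by four and the genus of the surface by $q-2$. Thus the graph may be assumed balanced.

*Case 1. $a\ge b+c$.* Take both orientations of $ABC$, $ABD$, $ACD$, with multiplicities $bc$, $bd$, $cd$. The remaining steps form $b(a-c-d)$ digons $AB$, $c(a-b-d)$ digons $AC$, and $d(a-b-c)$ digons $AD$.

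*Case 2. $a<b+c$.* Put $s=(b+c-a)/2\le c/2$. Take both orientations of $ABC$, $ABD$, $ACD$, $BCD$, with respective multiplicities
$$bc-ds,\qquad d(b-s),\qquad d(c-s),\qquad ds .$$
If these are not integers, add $1/2$ on the four faces of an oriented tetrahedron and subtract $1/2$ on their reverses. This changes no arc count. The remaining steps form $(a-c)(b-d)$ digons $AB$ and $(a-b)(c-d)$ digons $AC$.

In both cases, pair the digons at $A$ to form walks of length four. If one is left over, splice it into a triangle along a common arc. Each triangle has exactly one step outside $K_{p,q}$. With $I=e-pq$, the census therefore has
$$|x|=2I+\lfloor(pq-2I)/2\rfloor=I+\lfloor pq/2\rfloor .$$

We check the hypotheses of Theorem 2, with a smaller $\varepsilon$. The triangles containing $A$ are heavy. This gives (a) for all classes and the first alternative of (b) for $A$. For $B,C,D$, the second alternative holds in Case 1. In Case 2 the first alternative holds if $s\ge d/4$, since $BCD$ is then heavy. If $s<d/4$, then $a-c\ge a-b>d/2$ and $ds\ge d/2$, so the second alternative holds.

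Theorem 2 now gives $2\gamma\le3-p-q+\lceil pq/2\rceil$. Hence $4\gamma\le(p-2)(q-2)+3$, as required. ∎

*Proof of Theorem 4.* The lower bound is Euler's. For the upper bound, we first show that an integer circulation on the complete digraph of order $r\ge5$, with total divisible by three, is an integer combination of directed triangles.

Modulo directed triangles, circulations are generated by the digons $\delta_{ij}$. The two orientations of a triangle give $\delta_{12}+\delta_{23}+\delta_{13}=0$. An oriented tetrahedron shows that the six digons on four nodes sum to zero. Thus $\delta_{14}+\delta_{24}+\delta_{34}=0$, and so $\delta_{34}=\delta_{12}$. Any two disjoint digons are equal in the same way. Since $r\ge5$, all digons equal one element $\delta$, and $3\delta=0$. A circulation equivalent to $k\delta$ has total $2k$ modulo three, which proves the claim.

Take $\lfloor y_T\rfloor$ copies of each orientation of each triple. If $3\nmid 2e$, add one cycle of length four or five, congruent to $2e$ modulo three. The discrepancy from a census is a bounded circulation with total divisible by three. By the claim, bounded changes in the triangle multiplicities remove it. The resulting census has $|x|=\lfloor2e/3\rfloor$, and all triangles are heavy for a smaller $\varepsilon$. Theorem 2 gives $6\gamma\le(e-3n+6)+5$. ∎

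We finish by showing that (P2) cannot be omitted from Theorem 1. The graph $K_{3t,3t,t,t,t}$ has $e=30t^2$, and no cut has more than $2e/3$ edges. The weights $y_T$ from the Introduction are nonnegative integers, so there is a census consisting entirely of triangles.

Give an edge weight $2$ if it joins the two large parts, $-1$ if it joins a large and a small part, and $0$ otherwise. The total weight is zero. A triangle has weight $-2$ if it meets exactly one large part, and weight zero otherwise. So if the nontriangular faces of an embedding have total length $\lambda$, at most $\lambda$ triangular faces meet exactly one large part.

Each of the $3t$ vertices in the small parts has a corner between a large part and a small part. That corner lies on one of these triangles or on a nontriangular face, so $3t\le2\lambda+\lambda$. There are therefore at most $2e/3-t/12$ faces, and
$$\gamma(K_{3t,3t,t,t,t})\ge\frac{e-3n+6}6+\frac t{24}.$$
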